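\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{Guarding Orthogonal Polyhedra with Half of Their Reflex Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Art Gallery Problem with reflex edge guards in arbitrary orthogonal polyhedra. If the polyhedron has $r>0$ reflex edges and genus $g$, then $\floor{(r-g)/2}+1$ of its reflex edges suffice to guard it. The guards may be open or closed, and can be found in polynomial time. Viglietta proved this bound for polyhedra with reflex edges in at most two directions, and conjectured it in general. The best general bounds were $r$ reflex edge guards, or $\floor{7r/12}-g+1$ guards on arbitrary edges.

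Then we show that the bound is tight for every genus $g$ and every $r\geqslant 9g$. Tightness for all $r$ had been established only in genus zero.

Finally, we consider the companion conjecture that $\floor{e/12+g/2}$ reflex edge guards suffice, where $e$ is the total number of edges. We prove it when the reflex edges are pairwise disjoint. For open guards we disprove it in general, with genus-zero polyhedra that need $2e/21$ of them.
\end{abstract}

\section*{Introduction}

An orthogonal polygon without holes can be guarded from about half of its reflex vertices. In three dimensions, even all the vertices together may fail to see the interior, and the role of reflex vertices passes to reflex edges. It is natural to ask whether half of these are still enough. The question was raised in~\cite{cccg,thesis,tworeflex}, and answered in~\cite{thesis,tworeflex} under the hypothesis that one of the three coordinate directions has no reflex edges. In this paper we remove that hypothesis.

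The proof first cuts the polyhedron wherever this can be done without exceeding the bound. When no such cut is left, it builds three guarding sets, one for each coordinate direction. Each consists of the reflex edges in that direction, together with one extra guard for certain dead ends. A dead end uses up four convex corners, and there are only about $2r$ convex corners. So the three sets have about $r+r/2$ guards in total, and the smallest has about $r/2$. The delicate point is that dead ends in different directions may share corners.

\subsection*{Structure and contributions}

Section~\ref{s:back} reviews earlier work, and Section~\ref{s:gal} translates the problem into one about grid graphs. Section~\ref{s:r} proves the upper bound (Theorem~\ref{t:main}), and Section~\ref{s:low} gives the matching lower bound (Theorem~\ref{t:tight}). Bounds in terms of the total number of edges are in Section~\ref{s:e}, and the running time is discussed in Section~\ref{s:time}.

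\section{Background}\label{s:back}

\paragraph{Polyhedra and guards.}
As in~\cite{thesis}, an \emph{orthogonal polyhedron} $\cP$ is a finite union of axis-parallel cuboids whose boundary is a connected 2-manifold. We write $g$ for its genus, $e$ for the number of its edges, and $r$ for the number of its \emph{reflex} edges, those with an internal angle of $270^\circ$. An edge guard is \emph{closed} if it includes its endpoints, and \emph{open} otherwise. In a \emph{closed polyhedron}, a point $q$ of a guard sees $p$ if the segment $qp$ lies in $\cP$. In an \emph{open polyhedron} only interior points have to be seen, but $qp\setminus\{q\}$ must lie in the interior of $\cP$. Our upper bound holds for all combinations of these models.

\paragraph{Polygons.}
O'Rourke~\cite[Theorem~5.1]{art} proved that $\floor{(n+2h)/4}$ vertex guards suffice for an orthogonal polygon with $n$ vertices and $h$ holes. In terms of the number $r$ of reflex vertices, this is $\floor{(r-h)/2}+1$. If convex vertices may be used, Shermer and Hoffmann conjecture the smaller bounds $\floor{(n+h)/4}$ and $\floor{2n/7}$, and they have examples attaining them (see~\cite{urrutia,zylinski}).

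\paragraph{Arbitrary edge guards.}
Urrutia~\cite{urrutia} gave the bound $\floor{e/6}$ for orthogonal polyhedra, and conjectured that $e/12+O(1)$ edge guards suffice. Benbernou et al.~\cite{cccg} (see also~\cite[Chapter~5]{thesis}) obtained the bounds
\[
\floor{\frac{11e}{72}-\frac g6}-1 \qquad\text{and}\qquad \floor{\frac{7r}{12}}-g+1,
\]
and conjectured that $r/2+O(1)$ edge guards suffice. Their guards are mutually parallel and may lie on convex edges. They also showed that a staircase of genus zero needs $\floor{r/2}+1$ open edge guards.

\paragraph{Reflex edge guards.}
Taking all $r$ reflex edges always works~\cite[Chapter~3]{thesis}, and we know of no better general bound. Viglietta~\cite[Chapter~4]{thesis},~\cite{tworeflex} proved the bound $\floor{(r-g)/2}+1$ for \emph{2-reflex} polyhedra, whose reflex edges have at most two directions. He conjectured that it holds for all non-convex orthogonal polyhedra~\cite[Conjecture~1.2]{tworeflex}, and that so does the bound $\floor{e/12+g/2}$~\cite[Conjecture~1.1]{tworeflex}, in both cases for open or closed reflex edge guards.

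\paragraph{Techniques.}
We build on several ideas from these works. The parity argument on cuts is O'Rourke's method of odd cuts~\cite{art}, which Viglietta carried over to polyhedra. Bricks and their contacts are also Viglietta's, and our trees of towers are essentially his castles. Averaging over three directions, and counting vertices by the Gauss--Bonnet theorem, appear in~\cite{cccg}. Our count of corners is a critical point argument in the style of Banchoff~\cite{banchoff}, and our portals are the hyperplanes of a cube complex~\cite{sageev}.

\section{Galleries}\label{s:gal}

\subsection*{Motivations}

A cut that does not disconnect a polyhedron leaves a wall of zero thickness, so the class of polyhedra is awkward for induction. We use a larger, purely combinatorial class that is closed under cutting. It also spares us any assumption of general position.

\subsection*{Structure and terminology}

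A \emph{direction} is one of the six vectors $\pm x,\pm y,\pm z$ of unit length. We regard $+z$ as pointing up. In Sections~\ref{s:gal} and~\ref{s:r}, $[i,j]$ denotes an interval of integers.

\begin{definition}[gallery]
A \emph{gallery} is a finite graph $G$ whose vertices, called \emph{cells}, are points of $\Z^3$, and whose edges, called \emph{doors}, join cells at distance~1. It must obey the \emph{square rule}: if three sides of a unit square are doors, then so is the fourth.
\end{definition}

A square with four doors is \emph{complete}. We say that a cell $u$ \emph{has a door $\alpha$} if a door joins it to $u+\alpha$. Let $X(G)$ be the complex of all unit cubes, of any dimension, whose vertices are cells and whose edges are doors. Let $g(G)$ be the first Betti number of $X(G)$. A \emph{box} of $G$ is a product of three intervals that consists of cells, with a door between every two of them at distance~1.

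\begin{definition}[bend, reflex edge]
A \emph{bend} $(u;\alpha,\beta)$ consists of a cell $u$, its \emph{apex}, and two perpendicular directions, its \emph{legs}, such that $u$ has doors $\alpha$ and $\beta$ and the square they span is not complete. Its \emph{cells} are $u$, $u+\alpha$ and $u+\beta$. Its \emph{axis} is the coordinate axis perpendicular to both legs. Two bends are \emph{consecutive} if they have the same legs and their apexes are joined by a door parallel to the axis. A \emph{reflex edge} of $G$ is a maximal sequence of consecutive bends, and $r(G)$ is the number of reflex edges.
\end{definition}

A reflex edge \emph{covers} a set of cells if some box contains both that set and a cell of one of its bends. A family of reflex edges \emph{covers} $G$ if each cell is covered by one of them.

A \emph{$z$-slice} is a connected component of the gallery obtained by deleting all doors parallel to $z$. It is \emph{rectangular} if it is a box. Every notion defined for $z$ is defined in the same way for $x$ and $y$.

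\begin{lemma}\label{l:side}
Let $Q$ be a box, and consider its side facing a direction $\alpha$.
\begin{enumerate}
\item[(a)] If all cells of this side have a door $\alpha$, then $Q$ extends by one layer to a larger box. If some do and some do not, then one of them is the apex of a bend whose legs are $\alpha$ and a direction pointing to another cell of the side.
\item[(b)] A connected gallery without bends is a box.
\item[(c)] Every cell of a non-rectangular $z$-slice is covered by a reflex edge parallel to $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim in~(a) is the square rule. For the second, take two adjacent cells of the side, exactly one of which has a door $\alpha$.

Now suppose that a connected gallery is not a box. Then some door leaves each maximal box, so by~(a) each maximal box contains the apex of a bend. This gives~(b), and applied to a slice it gives~(c).
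\end{proof}

\begin{lemma}\label{l:translate}
For every orthogonal polyhedron $\cP$ there is a connected gallery $G$ with $g(G)=g$ whose reflex edges correspond bijectively to those of $\cP$. If a family of reflex edges covers $G$, then the corresponding open edges guard $\cP$, both as an open and as a closed polyhedron.
\end{lemma}
\begin{proof}
Let $x_1<x_2<\cdots$ be the $x$ coordinates of the vertices of $\cP$. Give the point $x_i$ the index $2i$, and the open interval $(x_i,x_{i+1})$ the index $2i+1$. Do the same for $y$ and $z$. A triple of indices then names a product, which we call a \emph{piece}. A piece is either contained in the interior $U$ of $\cP$ or disjoint from it. It is contained in $U$ exactly when all the 3-dimensional pieces around it are.

Let $G$ be the subgraph of the grid induced by the pieces contained in $U$. The complex $X(G)$ is dual to these pieces and is homotopy equivalent to $U$. Thus $G$ is connected and $g(G)=g$. Since $U$ is open,
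\begin{equation}\label{e:star}
\text{if a cell has an even coordinate, both its neighbors along that axis are cells.}
\end{equation}

Consider a bend $(u;\alpha,\beta)$ with axis $z$, so that $v=u+\alpha+\beta$ is not a cell. By~\eqref{e:star}, the first two coordinates of $u$ are odd. If the third is odd as well, then the piece $v$ is an open segment with three quadrants of $\cP$ around it, so it lies in a reflex edge of $\cP$. Conversely, each such segment gives one bend. If the third coordinate is even, then $v+z$ and $v-z$ are not both cells, since $v$ is not. By~\eqref{e:star}, our bend is then consecutive to a bend at an odd level. Finally, two bends with equal legs and apexes $u$, $u+2z$ at odd levels have a bend between them exactly when the dihedral angle continues from one segment to the next. This gives the bijection.

Suppose that a box contains a cell $c$ and a cell of a bend of a reflex edge $\ell$. By~\eqref{e:star}, we may enlarge the box until the endpoints of its three intervals are odd. Its pieces then form an open cuboid $O\subseteq U$, and it contains a cell of a bend of $\ell$ at an odd level. The segment $v$ of that bend lies in the closure of $O$. Any point of $v$ therefore sees all of $O$ through $U$, and all of the closure of $O$ through $\cP$. So it sees the piece $c$ and its closure, respectively. The pieces of the cells make up $U$, and their closures make up $\cP$.
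\end{proof}

\section{Bounds in terms of $r$}\label{s:r}

For a connected gallery $G$, put
\[
w(G)=r(G)-g(G),\qquad f(G)=\floor{\frac{w(G)}2}+1 .
\]
Our goal is to cover $G$ with $f(G)$ reflex edges whenever $r(G)>0$. Note that a box has $w=0$ and $f=1$.

\subsection*{Cuts}

Declare two doors equivalent if they are opposite sides of a complete square, and take the transitive closure. The classes are called \emph{portals}. A reflex edge \emph{borders} a portal $H$ if one of its bends has a door in $H$. By the square rule, all its bends then do. It \emph{crosses} $H$ if two consecutive apexes are joined by a door of $H$. A portal is \emph{clean} if it is bordered by at least one reflex edge and crossed by none.

\begin{lemma}\label{l:cut}
Let $H$ be a clean portal of a connected gallery $G$, bordered by $k$ reflex edges. Then $G-H$ is a gallery, and its reflex edges are those of $G$ that do not border $H$. Either it is connected and $w(G-H)\leqslant w(G)-k+1$, or it has two components $G_1,G_2$ and $w(G_1)+w(G_2)\leqslant w(G)-k$. A component without reflex edges is covered by any reflex edge bordering $H$.
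\end{lemma}
\begin{proof}
A complete square loses either no door or two opposite doors. So the square rule persists, and no bend is created. No reflex edge is split, because none crosses $H$.

The endpoints of the doors of $H$ on either side are connected to each other in $G-H$. Hence there are at most two components, and each contains an endpoint of every door of $H$. The last claim now follows from Lemma~\ref{l:side}(b).

To rebuild $X(G)$ from $X(G-H)$, first add one door of $H$. This raises the first Betti number by one if $G-H$ is connected, and leaves it unchanged otherwise. Add each further door together with a square joining it to an earlier one, which preserves the homotopy type. The remaining squares and cubes cannot raise the first Betti number. The two inequalities follow.
\end{proof}

A clean portal $H$ is \emph{good} if the values of $f$ on the components of $G-H$ add up to at most $f(G)$. A connected gallery with $r(G)>0$ and no good portal is \emph{rigid}.

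\begin{lemma}\label{l:rigid}
In a rigid gallery $G$, every clean portal is bordered by exactly one reflex edge and separates $G$ into two components $G_1,G_2$. Moreover, $w(G_1)$ and $w(G_2)$ are even and $w(G)$ is odd.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:cut}, a clean portal that does not separate is good. So is one with $w(G_1)+w(G_2)\leqslant w(G)-2$. Hence $k=1$ and $w(G_1)+w(G_2)=w(G)-1$. If either summand were odd, we would have $f(G_1)+f(G_2)=f(G)$, and the portal would be good.
\end{proof}

\subsection*{Bricks and towers}

Let $S$ be a rectangular $z$-slice, and let $H$ be a portal of upward doors from $S$. No reflex edge crosses $H$, since $S$ has no bends. If none borders $H$ either, then every cell of $S$ has a door in $H$, and the slice above is a translate of $S$. The same holds for downward doors.

A \emph{$z$-brick} is a maximal stack of rectangular $z$-slices joined by such unbordered portals. It is a box with no doors through its four lateral sides. Its \emph{footprint} is its projection along $z$. The portals leaving its top and its bottom are its \emph{contacts}, and they are all clean. A $z$-brick is \emph{lit} if it is covered by a single reflex edge parallel to $z$, and \emph{dark} otherwise.

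\begin{lemma}\label{l:contact}
In a rigid gallery, every $z$-brick $B$ has an odd number of contacts. A contact at the top of $B$ is of one of the following types, and symmetrically for the bottom.
\begin{enumerate}
\item[(i)] It occupies a \emph{strip}, that is, a proper subrectangle of the top that contains an entire side of the top. Above it lies another brick, for which the contact is of type~(ii).
\item[(ii)] It occupies the whole top. The apexes of the bordering reflex edge form an entire side of the layer of cells just above $B$, and their horizontal leg points out of that side.
\item[(iii)] It occupies the whole top, and $B$ is lit.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be the set of lower endpoints of the contact, and $K'=K+z$. Exactly one reflex edge borders the contact. Each horizontal door leaving $K$ gives a bend of this edge with leg $+z$. Each horizontal door leaving $K'$ gives one with leg $-z$.

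Suppose that $K$ is not the whole top. Then some horizontal door leaves $K$, and all such doors have the same direction, say $+y$. Within the top, $K$ is closed under steps in the directions $\pm x$ and $-y$, so it is a strip. No horizontal door leaves $K'$, so $K'$ is a rectangular slice, and we are in case~(i).

Suppose that $K$ is the whole top. Then all the horizontal doors leaving $K'$ pass through one side of it. If every cell of that side has such a door, we are in case~(ii). Otherwise, Lemma~\ref{l:side}(a) gives a bend with axis $z$ and apex in $K'$. Since $B\cup K'$ is a box, we are in case~(iii).

Now let $H_1,\dots,H_d$ be the contacts of $B$. We have $d\geqslant1$, because $G$ is connected and is not a box. Let $G_i$ be the component of $G-H_i$ that does not contain $B$. The $G_i$ are disjoint, and $r(G)=d+\sum_i r(G_i)$. Each contact is a rectangle, so $X(G)$ is homotopy equivalent to the wedge of the complexes $X(G_i)$. Thus $w(G)=d+\sum_i w(G_i)$, and $d$ is odd by Lemma~\ref{l:rigid}.
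\end{proof}

From now until Theorem~\ref{t:gallery}, the gallery is rigid, except in Lemma~\ref{l:morse}.

A brick with a contact of type~(ii) is a \emph{tower}. That contact is its \emph{base}, and the reflex edge bordering it is its \emph{base edge}. The tower beyond a strip of $B$ is a \emph{child} of $B$, and $B$ is its \emph{parent}. The base edge of a child has its apexes in the parent, so it covers the parent.

The top or bottom of a brick has at most two contacts, and if it has two, they are strips along opposite sides. By parity, a tower therefore has either no contacts or two contacts opposite its base. In the first case it is a \emph{leaf}, and its slice farthest from the base is its \emph{cap}. In the second case it has two children, whose footprints together contain all four vertices of its own footprint.

\subsection*{Three guarding sets}

Call a leaf \emph{charged} if it is dark or has a dark ancestor. Let $N_z$ be the number of charged $z$-leaves, and $r_z$ the number of reflex edges parallel to $z$.

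\begin{lemma}\label{l:three}
A rigid gallery is covered by at most $r_z+N_z$ reflex edges.
\end{lemma}
\begin{proof}
Let $B_0$ be a tower, and let $s$ be the side of its footprint along which its base edge runs. If the footprint of $B_0$, or of a descendant, meets $s$, then it has a vertex on $s$. Unless that tower is a leaf, the footprint of one of its children also meets $s$. So there is a \emph{chain} $B_0,B_1,\dots,B_j$ of successive children, ending in a leaf, whose footprints all meet $s$. Extending $B_i$ back to the base of $B_0$ gives a box that contains a cell of a bend of the base edge of $B_0$. Hence this edge covers each tower of the chain.

Start a chain at each tower that is not the child of a tower. Recursively, start another at each child that is left out of its parent's chain. The chains partition the towers. Select all reflex edges parallel to $z$. For each chain that ends in a charged leaf, also select the base edge of its first tower.

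The edges parallel to $z$ cover the non-rectangular slices, by Lemma~\ref{l:side}(c), and the lit bricks. A dark tower belongs to a chain whose leaf is charged, so it is covered. A dark brick that is not a tower has a contact, necessarily a strip. The child beyond it starts a chain whose leaf is charged, and the base edge of that child covers the brick.
\end{proof}

It remains to bound $N_x+N_y+N_z$.

\subsection*{Counting corners}

A \emph{corner} is a cell together with three mutually perpendicular directions in which it has no door. Every leaf has four corners, at the vertices of its cap.

An \emph{end} of a reflex edge is one of its bends $(u;\alpha,\beta)$ together with a direction $\tau$ along the axis in which there is no consecutive bend. There are $2r(G)$ ends. The end is \emph{free} if $u$ has a door $\tau$ and the square at $u+\tau$ spanned by $\alpha$ and $\beta$ is complete. In a polyhedron, this happens at a protruding vertex of an obstacle.

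\begin{lemma}\label{l:morse}
If a connected gallery $G$ has $A$ corners and $F$ free ends, then
\[
A+F\leqslant 2r(G)+8-8g(G).
\]
\end{lemma}
\begin{proof}
Fix one of the eight sets $\sigma$ of three mutually perpendicular directions. For a cell $u$, form a graph $L(u)$ whose nodes are the doors of $u$ with directions in $\sigma$. Join two nodes if they span a complete square. Let $L(u)$ have $d$ nodes and $\kappa(u)$ components. Then $\kappa(u)=0$ exactly when $(u,\sigma)$ is a corner.

Build the 2-skeleton of $X(G)$ by inserting the cells in order of decreasing scalar product with the sum of the directions in $\sigma$. Along with $u$, we insert the doors and squares recorded by $L(u)$. Consider the difference $b_0-b_1$ of the Betti numbers. The cell raises it by one, each door lowers it by one, and no square lowers it. The $d-\kappa(u)$ squares of a spanning forest of $L(u)$ raise it by one each, because their boundaries are linearly independent even when restricted to the new doors. Hence $1-g(G)\geqslant\sum_u(1-\kappa(u))$. If $A_\sigma$ is the number of corners with directions $\sigma$, this reads
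\begin{equation}\label{e:morse}
A_\sigma\leqslant 1-g(G)+\sum_{\kappa(u)\geqslant2}(\kappa(u)-1).
\end{equation}

If $\kappa(u)\geqslant2$, then $L(u)$ has an isolated node $\alpha$. For each other node $\beta$, the triple $(u;\alpha,\beta)$ is a bend. Let $\tau$ be the remaining direction of $\sigma$. Since $\alpha$ is isolated, the square rule shows that either $u$ has no door $\tau$ or $u+\tau$ has no door $\alpha$. So the bend and $\tau$ form an end that is not free. We obtain $d-1\geqslant\kappa(u)-1$ such ends, and each of them determines $u$ and $\sigma$. Summing~\eqref{e:morse} over all $\sigma$ gives $A\leqslant 8-8g(G)+2r(G)-F$.
\end{proof}

\subsection*{Counting leaves}

Two distinct leaves that share a corner are \emph{partners}. They have different axes, because distinct $z$-bricks are disjoint. After translating, reflecting and renaming the axes, we may assume that the shared corner is the cell $(1,1,1)$ with directions $-x,-y,-z$, and that the partners are
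\begin{equation}\label{e:pair}
Z=[1,a]\times[1,b]\times[1,c'],\qquad Y=[1,a]\times[1,b']\times[1,c].
\end{equation}
Here $Z$ is a $z$-leaf with its cap at $z=1$, and $Y$ is a $y$-leaf with its cap at $y=1$. The number $a$ is the same for both, since both caps contain the maximal row parallel to $x$ through $(1,1,1)$. The \emph{hull} of the pair is the set $M=[1,a]\times[1,b]\times[1,c]$, which need not be a box of $G$.

\begin{lemma}\label{l:partner}
In the situation~\eqref{e:pair}, we have $c'<c$ and $b'<b$. The base edge of $Z$ has apexes $[1,a]\times\{b\}\times\{c'+1\}$ and legs $-z,+y$. The base edge of $Y$ has apexes $[1,a]\times\{b'+1\}\times\{c\}$ and legs $-y,+z$. A leaf has at most one partner, and shares exactly two corners with it.
\end{lemma}
\begin{proof}
The base of $Z$ occupies its whole top, so the vertical column through $(1,1,1)$ continues above level $c'$. This column lies in the cap of $Y$, so $c'<c$. The cells $(1,1,c'+1)$ and $(a,1,c'+1)$ also lie in that cap. Neither has a door $-y$, the first has no door $-x$, and the second has no door $+x$. Thus the base edge of $Z$ can only run along the side facing $+y$. The claims about $Y$ are symmetric.

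We have shown that the cap of any partner of $Z$ faces away from the horizontal leg of the base edge of $Z$. That cap must therefore be the $y$-slice containing the row $[1,a]\times\{1\}\times\{1\}$. So the partner is unique, and the shared corners are the two at the ends of this row.
\end{proof}

The next lemma makes up for the corners lost to sharing.

\begin{lemma}\label{l:leaves}
Let $G$ be a rigid gallery in which no hull is a box. Then
\[
4(N_x+N_y+N_z)\leqslant 2r(G)+8-8g(G).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{l:partner}, we can distribute the corners so that each leaf gets four if it has no partner, and three otherwise. By Lemma~\ref{l:morse}, it suffices to give a different free end to each charged leaf that has a partner.

Let $Z$ be such a leaf, with partner $Y$ as in~\eqref{e:pair}. Let $B$ be a dark brick that is either $Z$ or an ancestor of $Z$. The ancestors are stacked above $Z$, with growing footprints. So $B$ meets the cap of $Y$, and its footprint is $R=[1,a]\times[1,b'']$ for some $b''\geqslant b$. Extend $B$ upward as far as possible, to a box $Q$ with footprint $R$ and top level $s$. The set $[1,a]\times[1,b]\times[1,s]$ is a box, and $s\leqslant c$. Since the hull is not a box, $s<c$.

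As $B$ is dark, no bend with axis $z$ has its apex in $Q$. Consider the top layer $R\times\{s\}$. Its row $y=1$ lies in the cap of $Y$. So no cell of this row has a door $-y$, and the row cannot be prolonged in the directions $\pm x$. By Lemma~\ref{l:side}(a), no door leaves the layer in any of the directions $-x,+x,-y$.

All cells of the row $y=1$ have an upward door, because $s<c$. By the choice of $s$, this is not true of the whole layer. Let $m<b''$ be the largest number such that all cells in the rows $y=1,\dots,m$ have an upward door. Two cases arise.

\begin{itemize}
\item \emph{No cell of row $m+1$ has an upward door.} We show that this is impossible. The upward doors of the first $m$ rows form a portal. No reflex edge crosses it, and it is bordered by a reflex edge along row $m$, with legs $+z,+y$. By Lemma~\ref{l:rigid}, no other reflex edge borders it. Hence no horizontal door leaves $[1,a]\times[1,m]\times\{s+1\}$, and the portal is the base of a tower standing above it.

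The column through $(1,1,1)$ enters this tower at a vertex of its footprint. Whenever a tower has children, each vertex of its footprint is a vertex of the footprint of a child. So the column ends in the cap of a leaf. In other words, no cell in the $z$-slice of $(1,1,c)$ has an upward door. But this slice contains $(1,b'+1,c)$, which has an upward door by Lemma~\ref{l:partner}.

\item \emph{Some cell of row $m+1$ has an upward door.} Then there are $i$ and $\varepsilon=\pm1$ such that $(i,m+1,s)$ has an upward door and $(i+\varepsilon,m+1,s)\in Q$ has none. By the square rule, the cell $u=(i,m,s+1)$ has doors $\varepsilon x$ and $+y$. They do not span a complete square, or else the square rule would give $(i+\varepsilon,m+1,s)$ an upward door. The square just below lies in $Q$ and is complete. So the bend $(u;\varepsilon x,+y)$ and the direction $-z$ form a free end. We give it to $Z$.
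\end{itemize}

This end determines $Z$, as follows. From its apex, take one step in the direction of the end. Walk as far as possible opposite to one leg, and then as far as possible opposite to the other. In either order, the walk stays in the top layer of $Q$ and stops at the same cell, $(1,1,s)$ or $(a,1,s)$. Then walk as far as possible in the direction of the end. We arrive in the cap of $Z$, and the axis of $Z$ is the axis of the end. Hence no end is given to two leaves.
\end{proof}

\subsection*{Guarding strategy}

\begin{theorem}\label{t:gallery}
Every connected gallery $G$ with $r(G)>0$ is covered by at most $f(G)$ reflex edges.
\end{theorem}
\begin{proof}
We use induction on $r(G)$. Any component $G'$ produced by cutting along clean portals can be covered by at most $f(G')$ reflex edges of $G$. This is the inductive hypothesis if $r(G')>0$, and the last claim of Lemma~\ref{l:cut} otherwise. There are three cases.

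\begin{itemize}
\item \emph{$G$ has a good portal.} Cut along it and cover each component.

\item \emph{$G$ is rigid, and the hull $M$ of some partners $Z,Y$ is a box.} Use the notation~\eqref{e:pair}. Cutting along the base of $Z$ separates the box $Z$ from a connected gallery $G_1$, and $w(G_1)\leqslant w(G)-1$.

In $G_1$, the only doors leaving the box $Y\setminus Z=[1,a]\times[1,b']\times[c'+1,c]$ are those in direction $+y$. They form a portal of $G_1$. No reflex edge crosses it, since it is incident to a rectangular $y$-slice. By Lemma~\ref{l:partner}, the base edge of $Y$ survives in $G_1$ and borders it. Cutting along it leaves $Y\setminus Z$ and a connected gallery $G_2$ with $w(G_2)\leqslant w(G)-2$.

Cover $G_2$ with at most $f(G_2)\leqslant f(G)-1$ reflex edges. Add the base edge of $Z$. It has its apexes in $M$, so it covers $M\supseteq Z\cup Y$.

\item \emph{$G$ is rigid, and no hull is a box.} Lemma~\ref{l:three} gives a cover for each of the three axes. By Lemma~\ref{l:leaves}, their total size is at most
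\[
r(G)+N_x+N_y+N_z\leqslant \frac{3r(G)}2+2-2g(G).
\]
The smallest of them has size at most
\[
\frac{r(G)}2+\frac23-\frac{2g(G)}3<\frac{w(G)}2+1 .
\]
Being an integer, this size is at most $f(G)$.\qedhere
\end{itemize}
\end{proof}

Together with Lemma~\ref{l:translate}, this proves our main result.

\begin{theorem}\label{t:main}
Every open or closed orthogonal polyhedron with $r>0$ reflex edges and genus $g$ can be guarded by at most
\[
\floor{\frac{r-g}{2}}+1
\]
reflex edge guards, which may be open or closed.\hfill\qed
\end{theorem}

This settles~\cite[Conjecture~1.2]{tworeflex}, as well as the conjecture of~\cite{cccg} that $r/2+O(1)$ edge guards suffice.

\section{Lower bounds}\label{s:low}

In genus zero, Theorem~\ref{t:main} is known to be tight. The case of arbitrary genus was left open in~\cite{thesis,tworeflex}. We settle it by placing an odd cycle of constraints around each handle. Intervals are now real.

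\subsection*{Construction}

Let $K$ be the square $[0,200]^2$ minus the interior of the hexagon with vertices
\[
(4,4),\ (196,4),\ (196,100),\ (100,100),\ (100,196),\ (4,196).
\]
This \emph{ring} consists of four thin corridors and the room $[100,200]^2$. For $\delta\in\{0,1\}$ and $t\geqslant g+1$, or for $\delta=0$ and $t=g\geqslant1$, let $\Pi(t,g,\delta)$ be the union of:
\begin{itemize}
\item the \emph{hub} $[400,500t-99]\times[-101,-100]$;
\item the \emph{teeth} $[400,401]\times[-101,1]+(500i,0)$, for $0\leqslant i<t$;
\item the \emph{arms} $[200,401]\times[0,1]+(500i,0)$, for $0\leqslant i<g+\delta$;
\item the rings $K+(500i,0)$, for $0\leqslant i<g$.
\end{itemize}
This is an orthogonal polygon with $g$ holes. It has $2t-2$ reflex vertices on the hub, one where each arm meets its tooth, and six on each ring. Hence
\begin{equation}\label{e:rcount}
r=2t-2+7g+\delta .
\end{equation}

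\begin{lemma}\label{l:witness}
The polygon $\Pi(t,g,\delta)$ contains a set of interior points that cannot be seen by fewer than $t+3g$ guards, if each guard is a reflex vertex or the relative interior of a side of a hole.
\end{lemma}
\begin{proof}
Mark the point $(400.5,-50)$ and its translates in the other teeth. Such a point sees only the reflex vertices of its own tooth, and no side of a hole. In each ring, mark the translates of the five points below. The table lists all the guards that see them.
\[
\begin{array}{c|l|c}
\text{point}&\text{reflex vertices}&\text{open sides of the hole}\\\hline
(100,2)&(4,4),\ (196,4),\ (200,1)&y=4\\
(198,50)&(196,4),\ (196,100),\ (200,1)&x=196\\
(110,110)&(196,100),\ (100,196)&x=100,\ \ y=100\\
(50,198)&(100,196),\ (4,196)&y=196\\
(2,100)&(4,196),\ (4,4)&x=4
\end{array}
\]
The lists follow from the thinness of the corridors. A line of sight from $(100,2)$ that enters the arm hits its lower side at $x\leqslant300$. One from $(198,50)$ that enters the room stays in $x\geqslant192$, and symmetrically for $(50,198)$. Every other line of sight from a marked point that passes into a different corridor, arm, tooth or hub is stopped by the nearest facing wall.

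So each guard sees at most one marked point of a tooth, or else at most two marked points of a single ring. Each tooth needs one guard, and each ring needs three more.
\end{proof}

\begin{theorem}\label{t:tight}
For every $g\geqslant0$ and every positive $r\geqslant9g$, there is an orthogonal prism of genus $g$ with $r$ reflex edges that requires $\floor{(r-g)/2}+1$ reflex edge guards, open or closed.
\end{theorem}
\begin{proof}
Choose $t$ and $\delta$ satisfying~\eqref{e:rcount}. Then $t\geqslant g+1$. Extrude $\Pi(t,g,\delta)$ to a prism. Its reflex edges lie over the reflex vertices, and lines of sight project to lines of sight. By Lemma~\ref{l:witness}, it requires $t+3g=\floor{(r-g)/2}+1$ guards.
\end{proof}

\section{Bounds in terms of $e$}\label{s:e}

Theorem~\ref{t:main} also yields the conjectured bound in terms of $e$ for a class of polyhedra that may have reflex edges in all three directions.

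\begin{corollary}\label{c:e}
A non-convex orthogonal polyhedron whose reflex edges are pairwise disjoint can be guarded by at most $\floor{e/12+g/2}$ open or closed reflex edge guards. This is tight for every $g$.
\end{corollary}
\begin{proof}
By the classification of vertices in~\cite[Chapter~2]{thesis}, a vertex with at most one reflex edge has degree~3. Its curvature is $\pi/2$ if it has no reflex edge, and $-\pi/2$ if it has one. There are $2r$ vertices of the second kind. By the Gauss--Bonnet theorem, there are $2r+8-8g$ of the first kind. So $e=6r+12-12g$, and $e/12+g/2=(r-g)/2+1$. Apply Theorems~\ref{t:main} and~\ref{t:tight}.
\end{proof}

For open guards, the hypothesis of Corollary~\ref{c:e} cannot be dropped. We turn the holes of our polygons into pillars that stop just short of the ceiling, a device used in~\cite[Chapter~3]{thesis} for hardness results. This removes the handles without adding any edges.

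\begin{theorem}\label{t:false}
For every $k\geqslant1$, there is an orthogonal polyhedron of genus zero with $e=42k$ edges that requires at least $4k=2e/21$ open reflex edge guards.
\end{theorem}
\begin{proof}
Let $\Pi=\Pi(k,k,0)$. It has $8k$ vertices on its outer boundary and $6k$ on its holes. Let $D$ be its diameter, and fix $h>D+1$. Fill the holes of $\Pi$, extrude the result to height $h+1$, and remove a pillar of height $h$ standing on each hole. The polyhedron obtained has genus zero and $3\cdot14k$ edges. Its reflex edges are the vertical edges over the reflex vertices of $\Pi$, and the top edges of the pillars.

Lift the points of Lemma~\ref{l:witness} to height~1. Suppose that one of them sees a point $q$ of a reflex edge. If $q$ has height at most $h$, the line of sight projects into $\Pi$. Otherwise, $q$ lies over a reflex vertex of the outer boundary, which is at distance more than~1 from every hole. The part of the line of sight above height $h$ has horizontal length at most $D/(h-1)<1$. So again the whole line of sight projects into $\Pi$.

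An open reflex edge projects to a reflex vertex or to an open side of a hole. By Lemma~\ref{l:witness}, at least $k+3k$ such edges are needed.
\end{proof}

Since $2/21>1/12$, the open version of~\cite[Conjecture~1.1]{tworeflex} is false, even if an additive constant is allowed. Urrutia's conjecture allows closed guards on arbitrary edges, and is not affected.

\section{Time complexity}\label{s:time}

\begin{theorem}
A guarding set as in Theorem~\ref{t:main} can be computed in polynomial time.
\end{theorem}
\begin{proof}
For a polyhedron with $n$ vertices, the gallery of Lemma~\ref{l:translate} has $O(n^3)$ cells. Its reflex edges, portals, bricks and hulls are found by graph traversals, and Betti numbers by Gaussian elimination. So we can decide in polynomial time which case of Theorem~\ref{t:gallery} applies. Each of the first two cases lowers the total number of reflex edges, so they occur at most $r$ times. In the third case, we construct the three covers of Lemma~\ref{l:three} and keep the smallest.
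\end{proof}

\section*{Conclusions}

\subsection*{Summary}

For reflex edge guards, the worst case in terms of $r$ and $g$ is now known exactly whenever $r\geqslant9g$. For open guards on arbitrary edges, the staircase of~\cite{cccg} shows that the worst case in terms of $r$ alone is exactly $\floor{r/2}+1$. The table compares the upper bounds, omitting rounding and additive constants.

\begin{center}
\begin{tabular}{l|l||c|c}
\textbf{Polyhedra}&\textbf{Guards}&\textbf{Previous}&\textbf{This paper}\\\hline
2-reflex&reflex edges&$(r-g)/2$&$(r-g)/2$\\
orthogonal&reflex edges&$r$&$(r-g)/2$\\
orthogonal, any genus&any edges&$7r/12$&$r/2$
\end{tabular}
\end{center}

\subsection*{Open problems}

\begin{itemize}
\item We do not settle Urrutia's conjecture, nor lower the coefficient $11/72$ for general orthogonal polyhedra. The hard case for that bound is when most edges are reflex, and there Theorem~\ref{t:main} is weaker. The closed version of~\cite[Conjecture~1.1]{tworeflex} also remains open.
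\item The best dependence on the genus is unknown when guards may lie on convex edges. In that setting, the bound $7r/12-g+1$ of~\cite{cccg} is smaller than ours if $r<6g$.
\item Guards for 2-reflex polyhedra can be placed in $O(n\log n)$ time~\cite{tworeflex}. Is a similar running time possible in general?
\end{itemize}

\end{document}
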